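\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{eg}[theo]{Example}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\hJ}{\hat J}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
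\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{$W$-superalgebras from divisors on Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butson attached to a divisor $S$ in a toric Calabi--Yau threefold $Y$ a vertex algebra $\V(Y,S)$, cut out of a lattice vertex algebra by screening operators, conjectured that all $W$-superalgebras of $\gl_{M|N}$ arise in this way, and gave a conditional proof for $N=0$. We show that the predicted isomorphism holds only for the principal and subregular nilpotents of $\gl_M$ and the principal nilpotent of $\gl_{M|1}$, and we prove two replacements for it. For $N=0$ and every nilpotent, $\V(Y,S)$ is an associated graded algebra of the $W$-algebra. For all $M,N$ and every nilpotent, the $W$-superalgebra itself is cut out of the same lattice algebra once certain screening currents are replaced by explicit sums.

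We also prove inverse Hamiltonian reduction for the $W$-superalgebras of $\gl_{M|N}$ along every closure relation and at every level. For general nilpotents this was known only for $\gl_M$ at generic level.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to determine how the affine $W$-superalgebras of $\gl_{M|N}$ are related to the vertex algebras $\V(Y,S)$ which Butson \cite{Bu} attaches to a divisor $S$ in a toric Calabi--Yau threefold $Y$. By definition, $\V(Y,S)$ is the common kernel of a family of exponential screening operators on a lattice vertex algebra $\Pi(Y,S)$. The operators depend on an ordering of the \emph{sheets} of $S$, by which we mean its irreducible components, repeated according to multiplicity.

Let $\mu,\nu$ be partitions of $M,N$ with $m,n$ nonzero parts, and put $r=m+n$. A toric crepant resolution $Y_{m,n}$ of $\{xy=z^mw^n\}$ amounts to a shuffle $\ell_1,\dots,\ell_r$ of the parts of $\mu$ with those of $\nu$, and it carries a divisor $S_{\mu,\nu}$. Let $W^\kappa_{\mu,\nu}$ be the $W$-superalgebra of the even nilpotent of Jordan type $(\mu,\nu)$. Except in Theorem \ref{D}, we work as in \cite{Bu} over $K=\C(\e_1,\e_2)$, at the level $\kappa=\kappa_\Psi$, where
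\[ \Psi=-\e_2/\e_1,\qquad \kappa_x(a,b)=(x-M+N)\str(ab)+\str(a)\str(b). \]
Conjecture 5.5 of \cite{Bu} predicts an isomorphism
\begin{equation}\label{conj}
W^\kappa_{\mu,\nu}\cong \V(Y_{m,n},S_{\mu,\nu}).
\end{equation}
The main theorem of that paper (Theorems 1.4 and 5.9) is the case $n=0$. Its proof is conditional on an unpublished assertion, that the Wakimoto screening currents become single exponentials in suitable coordinates. We first find the exact range of \eqref{conj}.

\begin{theo}\label{A}
There is an ordering of the sheets for which \eqref{conj} holds if and only if $\ell_2+\dots+\ell_r\le1$.
\end{theo}

In particular \eqref{conj} fails for the affine algebras of $\gl_3$ and $\gl_{2|1}$, so both the conjecture and the conditional theorem need correction. One can keep the definition and change the conclusion, or keep the conclusion and change the screening operators. We do both.

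\begin{theo}\label{B}
Let $n=0$, let $\mu$ be arbitrary, and order the sheets so that those through each torus fixed point are consecutive. Then $W^\kappa_\mu$ has a filtration whose associated graded vertex algebra is $\V(Y_{m,0},S_\mu)$.
\end{theo}

\begin{theo}\label{C}
Let $\mu,\nu$ be arbitrary, and take a resolution with $\ell_1\ge\dots\ge\ell_r$. Group the sheets into $M+N$ chains as in Section \ref{corrected}. Then $W^\kappa_{\mu,\nu}$ is isomorphic to the common kernel in $\Pi(Y_{m,n},S_{\mu,\nu})$ of the screening operators of \cite{Bu} within each chain and the $M+N-1$ operators \eqref{newQ} joining consecutive chains.
\end{theo}

A principal application of \eqref{conj} in \cite{Bu} is inverse Hamiltonian reduction. We prove this directly, for superalgebras and with no restriction on the level. Here $\Pi_0$ is the half-lattice algebra, and $\D(\C^{p|q})$ consists of $p$ $\beta\gamma$-systems and $q$ $bc$-systems.

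\begin{theo}\label{D}
Let $\kappa$ be any even invariant form on $\gl_{M|N}(\C)$, the critical one included. Obtain $(\mu',\nu')$ from $(\mu,\nu)$ by moving one box from a row of length $\ell$ to another row of the same partition, of length $t\ge\ell$. Among the rows with length in $[\ell,t]$, other than the row losing the box, let $k_0$ lie in that partition and $k_1$ in the other. Then there is an embedding of vertex algebras
\[ W^\kappa_{\mu,\nu}\hookrightarrow W^\kappa_{\mu',\nu'}\otimes\Pi_0\otimes\D(\C^{k_0-1|k_1}), \]
which identifies the target with a localization of the source. By composition, $W^\kappa_{\mu,\nu}$ embeds in $W^\kappa_{\mu',\nu'}$ tensored with free fields whenever $\mu\le\mu'$ and $\nu\le\nu'$ in the dominance order.
\end{theo}

The sections are arranged as follows.
\begin{itemize}
\item Section \ref{prelim} collects facts on screening operators and BRST reduction.
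\item Section \ref{constr} recalls $\V(Y,S)$ and proves necessity in Theorem \ref{A}.
\item Section \ref{inverse} develops gauge transformations of BRST complexes and proves Theorem \ref{D}.
\item Section \ref{super} proves Theorem \ref{C} and sufficiency in Theorem \ref{A}.
\item Section \ref{degen} proves Theorem \ref{B}.
\item Section \ref{examples} treats $\gl_3$ and gives an application to corner vertex algebras.
\end{itemize}

\subsection{Background}
Feigin and Frenkel \cite{FF} described principal $W$-algebras at generic level by screening operators. Genra extended this to all nilpotents, with an affine superalgebra as the ambient algebra \cite{G1}, and gave Wakimoto realizations in the purely even case \cite{G2}. For $n=0$, Theorem \ref{C} is the bosonization of the latter realization, and our proof in general adapts the method of \cite{FF,G1}. The principal case of $\gl_{M|1}$ is in \cite{CGN}.

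The definition of $\V(Y,S)$ is motivated by the corner algebras of Gaiotto and Rap\v c\'ak \cite{GR} and their gluing by Proch\'azka and Rap\v c\'ak \cite{PR1}. The kernels of screening operators at a single corner were studied in \cite{BFM}. Their identification with the corner algebras was proposed in \cite{PR2} and is recorded as a conjecture in \cite[Section 10]{COZZ}. Corollary \ref{corner} proves it for cosets of hook-type $W$-algebras.

Inverse reduction goes back to Semikhatov \cite{Se}. Fehily \cite{Fe} treated hook types, and several cases of low rank are proved at all levels in \cite{CFLN}. For general nilpotents in $\gl_M$, the theorem at generic level is due to Butson and Nair \cite{BN}; see \cite[Section 1.5]{GJ} for related work of Fasquel and Nakatsuka, also at generic level. The commuting currents and the open set that we use are the analogues of those in \cite{BN}. Our Lemma \ref{exchange} is a chiral form of the root exchange in the theory of Whittaker models \cite{GGS}. Related comparisons of BRST complexes for Lie algebras are proved in \cite{GJ} by other means.

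\subsection{Overview of results}
The obstruction to \eqref{conj} is that every screening operator in \cite{Bu} is homogeneous, so that $\V(Y,S)$ is graded by the whole lattice. Outside the range of Theorem \ref{A}, either $\V(Y,S)$ contains too many Heisenberg fields, or the grading lies in a half-space and produces an ideal. The second phenomenon suggests Theorem \ref{B}. The $W$-algebra is an iterated hook-type reduction, and filtering each stage by highest weights, as in the horospherical contraction \cite{Po}, produces exactly the operators of \cite{Bu}.

All the positive results rest on explicit automorphisms of BRST complexes, given by gauge transformations whose parameters are free fields. These exist at every level and in every parity.

We prove Theorem \ref{B} only for $n=0$. We do not address the geometric or the class $\mathcal S$ conjectures of \cite{Bu}.

\section{Preliminaries}\label{prelim}

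Formulas are written for even vectors, with the Koszul sign rule understood for odd ones.

\subsection{Free fields and screening operators}
We identify vectors of a nondegenerate quadratic space with Heisenberg fields, so that $h(z)h'(w)\sim(h,h')(z-w)^{-2}$, and call $(h,h)$ the norm of $h$. Let $\pi_\lambda$ be the Fock module with highest weight vector $e^\lambda$. When $(\alpha,\lambda)\in\Z$, put
\[ Q_\alpha=\int e^\alpha(z)\,dz:\pi_\lambda\to\pi_{\lambda+\alpha}. \]
This kills $e^\lambda$ if $(\alpha,\lambda)\ge0$, and it kills the field $h\in\pi_0$ if $(\alpha,h)=0$.

For a superspace $\fa$ with basis $a_i$, let $\D(\fa)$ be generated by fields $\beta_a$ and $\gamma^i$, of the parities of $a$ and $a_i$, with $\beta_{a_i}(z)\gamma^j(w)\sim\delta_{ij}/(z-w)$. Let $\Pi_0=\bigoplus_{k\in\Z}\pi_{k\omega}$, where the quadratic space has a basis $\omega,\eta$ with $(\omega,\omega)=0$ and $(\omega,\eta)=(\eta,\eta)=1$. Bosonization \cite{FMS} identifies one $\beta\gamma$-system with $\ker Q_\eta\subset\Pi_0$ by
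\begin{equation}\label{fms}
\beta=e^\omega,\qquad\gamma=-\no{\eta e^{-\omega}},\qquad\no{\gamma\beta}=\omega-\eta .
\end{equation}
As a module over the polynomial ring in the mode $\beta_{(-1)}$, the algebra $\Pi_0$ is the localization of the $\beta\gamma$-system at $\beta_{(-1)}$ \cite[Section 3]{MSV}.

We use the following standard facts about Virasoro Fock modules at generic central charge; see \cite{FeFu,AF}.

\begin{prop}\label{vir}
Let $(\alpha,\alpha)=2x$ with $x\in K\setminus\C$, and let $k=(\alpha,\lambda)\in\Z$.
\begin{enumerate}
\item If $k<0$, then $Q_\alpha$ is injective on $\pi_\lambda$.
\item If $k=0$, then $\ker Q_\alpha=\ker Q_{-\alpha/x}$ in $\pi_\lambda$.
\item If $k\ge0$, then $\ker Q_\alpha\subset\pi_\lambda$ is the Miura image of the Drinfeld--Sokolov reduction of the $\widehat{\mathfrak{sl}}_2$ Weyl module of highest weight $k$ and level $x-2$, tensored with the Fock module of $\alpha^\perp$. Here $\alpha$ is the Cartan current.
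\end{enumerate}
\end{prop}

The next lemma is a form of the odd reflection of screening systems; compare \cite{FS,BFM}.

\begin{lem}\label{reflect}
Let $(\alpha,\alpha)=1$ and $(\alpha,\lambda)\in\Z$. There is an isomorphism $R:\ker Q_\alpha\to\ker Q_{-\alpha}$ of subspaces of $\pi_\lambda$, and on a lattice vertex algebra these maps form an isomorphism of vertex algebras. Let $(\alpha',\lambda)\in\Z$ and $v\in\ker Q_\alpha$.
\begin{enumerate}
\item If $(\alpha,\alpha')=0$, then $Q_{\alpha'}v=0$ if and only if $Q_{\alpha'}Rv=0$.
\item If $(\alpha,\alpha')\notin\Z$, then $Q_{\alpha'}v=0$ if and only if $Q_{\alpha+\alpha'}Rv=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Split off the line through $\alpha$. In the free fermion algebra generated by $\psi^\pm=e^{\pm\alpha}$, the kernel of $Q_\alpha$ is freely generated by $\psi^+,\partial\psi^-$, and that of $Q_{-\alpha}$ by $\partial\psi^+,\psi^-$. The assignment
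\[ \psi^+\mapsto\partial\psi^+,\qquad\partial\psi^-\mapsto-\psi^- \]
preserves operator products and charge. Let $R$ be this isomorphism tensored with the identity on the Fock module of $\alpha^\perp$. This gives all assertions except (2).

Put $q=(\alpha,\alpha')$ and $F^q=\bigoplus_{k\in\Z}\pi_{(q+k)\alpha}$. Since $q\notin\Z$, differentiation multiplies each mode of $\psi^\pm$ on $F^q$ by a nonzero scalar. So either pair of generators acts irreducibly on $F^q$, through the full Clifford algebra of modes. We have
\begin{gather*}
\psi^+(z)e^{q\alpha}=O(z^q),\qquad\partial\psi^-(z)e^{q\alpha}=O(z^{-q-1}),\\
\partial\psi^+(z)e^{(q+1)\alpha}=O(z^q),\qquad\psi^-(z)e^{(q+1)\alpha}=O(z^{-q-1}).
\end{gather*}
Hence there is a linear automorphism $R_q$ of $F^q$ which intertwines the two actions through $R$ and sends $e^{q\alpha}$ to $e^{(q+1)\alpha}$. It commutes with the translation operator $T$, because its commutator with $T$ is an intertwiner of positive degree. By skew-symmetry, $Q_{\alpha'}v$ is up to sign the residue of $e^{zT}Y(v,-z)e^{\alpha'}$. Thus $(R_q\otimes1)Q_{\alpha'}=\pm Q_{\alpha+\alpha'}R$ on each homogeneous component.
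\end{proof}

\subsection{BRST reduction}
Let $\g=\gl_{M|N}$, with matrix units $E_{ij}$. A $V^\kappa(\g)$-module is \emph{integrable} if every vector lies in a finite-dimensional subspace, stable under the nonnegative modes, on which the positive modes act nilpotently and the $E_{ii}$ act semisimply with integer eigenvalues. Let $V$ be such a module. When $V$ is a vertex algebra containing an image of $V^\kappa(\g)$, all identifications in Section \ref{inverse} are multiplicative.

Call a subalgebra $\m\subset\g$ \emph{triangular} if it is strictly upper triangular for some ordering of the basis. A \emph{datum} is such an $\m$ together with a homomorphism $\rho:V^0(\m)\to\A$ to a vertex superalgebra. A character of $\m$ is a datum whose $\A$ is the ground field. Let $\Lambda(\m)$ be the ghost system, and put $c=\sum c^j\otimes m_j$ for a basis $m_j$ of $\m$. Define
\[ C(\m,\rho;V)=V\otimes\Lambda(\m)\otimes\A,\qquad d=d_0+\rho(c)_{(0)}, \]
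where $d_0$ is the semi-infinite differential of $V\otimes\Lambda(\m)$. We write $H(\m,\rho;V)$ for the cohomology. Let $\hJ_a$ be the current of $a\in\g$ plus its ghost current, as in \cite{KW}. If $a$ normalizes $\m$ and is upper triangular for the same ordering, then $d_0\hJ_a=0$, since both $\kappa(a,\cdot)$ and the ghost anomaly vanish on $\m$.

A \emph{pyramid} places the rows of $\mu$ and $\nu$ in intervals of integer columns, any two of which are nested. Its boxes form the basis of the defining representation. The nilpotent $f$ moves each box one step to the right in its row, and kills the last box. Put $\deg E_{ij}=\col(j)-\col(i)$. Then $\ad f$ is injective in positive degrees. Let $\m_f$ be the part of positive degree and $\chi=\str(f\,\cdot)$. Then $W=W^\kappa_{\mu,\nu}$ is $H^0(\m_f,\chi;V^\kappa(\g))$. Corollary \ref{indep} shows that this does not depend on the pyramid and agrees with the definition of \cite{KRW} by the Dynkin grading. We use three known facts.
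\begin{enumerate}
\item[(W1)] The cohomology vanishes in nonzero degrees, and $W$ is a subalgebra of the universal affine vertex algebra generated by the $\hJ_a$ with $\deg a\le0$. It contains $\hJ_a$ if $\deg a=0$ and $[f,a]=0$ \cite{KW}. For $N=0$ the vanishing also holds for Weyl modules \cite{Ar}.
\item[(W2)] For the Dynkin conformal grading, $W=K\mathbf1\oplus W_1\oplus W_{>1}$. The Lie superalgebra $W_1$ is the centralizer of an $\mathfrak{sl}_2$-triple through $f$ \cite{KW}. Its even part is a product of general linear Lie algebras of total rank $r$.
\item[(W3)] Over $K$, the algebra $W$ is simple \cite[Section 3]{CL}. The proof there degenerates $W$ as $\Psi\to\infty$ to a simple free field algebra. It needs only the nondegeneracy of $\str(ab)$, so it includes $M=N$.
\end{enumerate}

\section{The screening operator construction of $\V(Y,S)$}\label{constr}

\subsection{The definition}
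The threefold $Y=Y_{m,n}$ has fixed points $y=1,\dots,r$. Put $\sigma_y=1$ if $\ell_y$ is a part of $\mu$, and $\sigma_y=-1$ otherwise. The toric curves are a chain $C_0,\dots,C_r$, in which $C_{y-1}$ and $C_y$ meet at $y$, and one further curve $Z_y$ through each $y$. Only $C_1,\dots,C_{r-1}$ are compact. The tangent weights at $y$ along $Z_y,C_{y-1},C_y$ are
\[ \sigma_y\e_1,\quad\tau_{y-1},\quad-\tau_y,\qquad\text{where}\quad\tau_y=\e_2+(\sigma_1+\dots+\sigma_y)\e_1. \]
For a sign $\sigma$, cut the chain at the points with $\sigma_y=\sigma$. Each piece, with the curves $Z_y$ at the cuts bounding it, is the toric boundary of one toric surface, which we say has sign $\sigma$. In $S=S_{\mu,\nu}$, the surface of sign $\sigma$ containing $C_y$ has multiplicity $\sum\ell_{y'}$, summed over $y'>y$ with $\sigma_{y'}=\sigma$.

Let a sheet $s$ pass through $y$, and contain there the curves $C,C'$ with tangent weights $e,e'$. It contributes a Heisenberg field $J_s^y$ of norm $-1/(ee')$, and these fields are mutually orthogonal. Put $\xi_s^y(C)=e'J_s^y$. Then
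\begin{equation}\label{gram}
(\xi_s^y(C),\xi_s^y(C))=-e'/e,\qquad(\xi_s^y(C),\xi_s^y(C'))=-1,\qquad(\xi_s^y(C),J_s^y)=-1/e.
\end{equation}
Let $L$ be the lattice with basis $\xi_s^y(C_y)+\xi_s^{y+1}(C_y)$, for all sheets $s$ and compact curves $C_y\subset s$. Then $\Pi(Y,S)=\bigoplus_{\lambda\in L}\pi_\lambda$.

\begin{defn}[{\cite[Section 3.3]{Bu}}]\label{def}
Order the sheets. For consecutive sheets $s<s'$, and each noncompact toric curve $C\subset s\cap s'$ with fixed point $y$, take the operator $Q_\alpha$ with $\alpha=\xi_s^y(C)-\xi_{s'}^y(C)$. The common kernel of these operators is $\V(Y,S)$.
\end{defn}

Every filtration of $\mathcal O_S$ allowed in \cite{Bu} gives such an ordering.

\subsection{Changing the ordering}\label{chains}
Suppose that $\sigma_2=\dots=\sigma_r$. The components of $S$ are then a plane $D_0$ through the point $1$, and surfaces $D_y$ through $y$ and $y+1$, of multiplicity $\ell_{y+1}+\dots+\ell_r$, for $1\le y<r$. All sheets through $y$ contain a common noncompact curve $\Gamma_y$. We take $\Gamma_y=Z_y$, except that $\Gamma_1=C_0$ if $\sigma_1\ne\sigma_2$.

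The vectors $u_s^y=\xi_s^y(\Gamma_y)$ form an orthogonal basis. At $y$ they have norm $x_y$ on $D_{y-1}$ and norm $1-x_y$ on $D_y$, for some $x_y\in K\setminus\C$. For $n=0$ we have $x_y=\Psi-y+1$. By \eqref{gram}, the lattice $L$ consists of the vectors $\lambda$ such that
\begin{equation}\label{lattice}
(\lambda,u^1_s)=0\ \text{ for $s$ on }D_0,\qquad(\lambda,u_s^y)=(\lambda,u_s^{y+1})\in\Z\ \text{ for $s$ on }D_y,\ y\ge1.
\end{equation}
Fix the order of the sheets on each surface. At each $y$ choose a shuffle of the sheets of $D_{y-1}$ with those of $D_y$. Let $\V^{\rm sh}$ be the common kernel of the $Q_{u_s^y-u_{s'}^y}$ for neighbours $s<s'$ in these shuffles. Call an ordering of all sheets \emph{connected} if those through each fixed point are consecutive. The \emph{standard} ordering, which lists $D_0$, then $D_1$, and so on, is connected.

\begin{lem}\label{shuffle}
Up to isomorphism $\V^{\rm sh}$ is independent of the shuffles, and it is isomorphic to $\V(Y,S)$ for every connected ordering.
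\end{lem}
\begin{proof}
If $s,s'$ are neighbours on different surfaces, then $\alpha=u_s^y-u_{s'}^y$ has norm $1$. It pairs non-integrally with the screening vectors immediately before and after it, and it is orthogonal to all the others. Lemma \ref{reflect} therefore interchanges $s$ and $s'$.

For a connected ordering, the only further operators in Definition \ref{def} join two sheets of $D_0$ along its other toric curve. They have screening vectors $-(u^1_s-u^1_{s'})/x_1$, and they are redundant by \eqref{lattice} and Proposition \ref{vir}(2).
\end{proof}

\subsection{The obstruction}

\begin{lem}\label{rank}
The algebra $W$ does not contain $r+1$ even, mutually orthogonal Heisenberg fields of nonzero norm.
\end{lem}
\begin{proof}
Take the components of such fields in $W_1$. By (W2), the weight zero part of $h_{(1)}h'$ and the weight one part of $h_{(0)}h'$ depend only on these components. They therefore span an abelian subalgebra of dimension $r+1$ in the even part of $W_1$, on which an invariant form is nondegenerate. Triangularize this subalgebra over $\bar K$. A strictly triangular element is orthogonal to all triangular ones, so projection to the diagonal is injective. But the diagonal has dimension $r$.
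\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{A}]
Suppose that $\V=\V(Y,S)\cong W$ for some ordering. For a set $X$ of sheets through $y$, put $J_X=\sum_{s\in X}J_s^y$. If no screening operator at $y$ joins $X$ to its complement, then $J_X\in\V$ by \eqref{gram}. Let $e_1,e_2,e_3$ be the tangent weights at $y$, and let $n_i$ sheets of $X$ have normal weight $e_i$. Then
\[ (J_X,J_X)=-\frac{n_1e_1+n_2e_2+n_3e_3}{e_1e_2e_3}, \]
which vanishes only if $n_1=n_2=n_3$. The multiplicities of the two surfaces containing $Z_y$ differ by $\ell_y$, so the set of all sheets through $y$ gives a field of nonzero norm. This yields $r$ orthogonal fields. By Lemma \ref{rank}, at no point $y$ can the sheets be split into two nonempty sets, not joined by a screening operator at $y$, each of which misses one of the three surfaces.

If both signs occur among $\sigma_2,\dots,\sigma_r$, there is such a splitting at $y=2$. Indeed, the surface of sign $-\sigma_2$ through this point has positive multiplicity, and both of its curves there, $C_1$ and $C_2$, are compact. Hence $\sigma_2=\dots=\sigma_r$. Now at most two surfaces occur at each point, so the ordering is connected. By Lemma \ref{shuffle} we may assume that it is standard.

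Suppose that $D_1$ has at least two sheets, and let $s<s'$ be its last two. Put $\varphi(\lambda)=(\lambda,u^1_s-u^1_{s'})$. The algebra $\V$ is $L$-graded, and by Proposition \ref{vir}(1) it has no component with $\varphi<0$. So its components with $\varphi>0$ form a proper ideal.

Let $\lambda\in L$ pair to $-1$ with the vectors $u^y_{s''}$ for $s''\ge s'$, and to $0$ with the rest. It pairs nonnegatively with every screening vector, so $e^\lambda\in\V$. Since $\varphi(\lambda)=1$, the ideal is nonzero, contrary to (W3). Thus $\ell_2+\dots+\ell_r\le1$.
\end{proof}

\begin{rmk}
The proof is unchanged if Definition \ref{def} is broadened to join sheets that are consecutive among those through a given fixed point.
\end{rmk}

\section{Gauge transformations and inverse reduction}\label{inverse}

In this section the level $\kappa$ is arbitrary.

\subsection{Induction and exchange}

\begin{lem}\label{gauge}
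Consider $V\otimes\Lambda(\m)\otimes\A$, with $\m$ triangular.
\begin{enumerate}
\item Let $\fa$ be an abelian subalgebra normalizing $\m$, with $\m+\fa$ triangular. Let $\phi=\sum\phi^i\otimes a_i\in\A\otimes\fa$ be even, where the $\phi^i$ are commuting fields whose nonnegative modes are locally nilpotent. Then
\[ \theta=\exp\Big(-\big(\textstyle\sum\phi^i\hJ_{a_i}\big)_{(0)}\Big) \]
is an automorphism which commutes with $d_0$, and $\theta(c)=e^{\ad\phi}c$.
\item Let $h$ be an integer diagonal matrix normalizing $\m$. Let $p=e^\omega$ be a lattice monomial in some tensor factors $\Pi_0$ of $\A$. There is an automorphism $\theta$ which commutes with $d_0$ and satisfies $\theta(c)=p^{\ad h}c$. For diagonal $h'$ normalizing $\m$, it sends $\hJ_{h'}$ to $\hJ_{h'}-(\hJ_h,\hJ_{h'})\omega$.
\end{enumerate}
In both cases $\theta$ fixes the elements of $\A$ which commute with $\phi$, respectively $p$.
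\end{lem}
\begin{proof}
(1) The operator
\[ \delta=\sum_i\sum_{k\ge0}\big(\phi^i_{(-k-1)}\hJ_{a_i,(k)}+\phi^i_{(k)}\hJ_{a_i,(-k-1)}\big) \]
is a derivation. All modes occurring in it commute, since $\fa$ is abelian and triangular. Each term contains a nonnegative mode, and these act locally nilpotently, so $\delta$ is locally nilpotent. It commutes with $d_0$ because $\phi^i$ and $\hJ_{a_i}$ are $d_0$-closed. Finally $\delta c=-[\phi,c]$.

(2) Write $p=e^\phi$. That is, pass to logarithmic coordinates and embed the factors $\Pi_0$ in $\beta\gamma$-systems with formal power series coefficients \cite[Section 3]{MSV}. Then
\[ \delta=(\phi\hJ_h)_{(0)}=\phi_{(-1)}\hJ_{h,(0)}+\delta'. \]
The two terms commute, and $\delta'$ involves only the modes of $\omega=\partial\phi$ and $\hJ_h$. Each term of $\delta'$ either lowers the number of modes conjugate to $\phi$, or preserves that number and applies a positive mode of $\hJ_h$. So $\delta'$ is locally nilpotent. The exponential of the first term is a lattice translation, because $\hJ_{h,(0)}$ has integer eigenvalues. Hence $\theta=\exp(-\delta)$ preserves the original algebra. The formulas follow from $\delta c=-\phi\,[h,c]$ and $\delta\hJ_{h'}=(\hJ_h,\hJ_{h'})\partial\phi$.
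\end{proof}

Let $\m\rtimes\fa$ be triangular with $\fa$ abelian, and put $\gamma=\sum\gamma^i\otimes a_i$. A datum $(\m,\rho)$ induces a datum on $\m\rtimes\fa$ with values in $\A\otimes\D(\fa)$, namely
\[ (\Ind\rho)(b)=\rho(e^{\ad\gamma}b)\quad(b\in\m),\qquad(\Ind\rho)(a)=\beta_a\quad(a\in\fa). \]
Let $\mathcal K(\fa)$ be the Koszul complex $\Lambda(\fa)\otimes\D(\fa)$, with differential $(\sum c^i\beta_{a_i})_{(0)}$. Its cohomology is the ground field.

\begin{lem}\label{induce}
There is an isomorphism of complexes $C(\m,\rho;V)\otimes\mathcal K(\fa)\cong C(\m\rtimes\fa,\Ind\rho;V)$. It sends $\hJ_a$ to $\hJ_a$ and $\beta_a$ to $\beta_a+\hJ_a$ for $a\in\fa$.
\end{lem}
\begin{proof}
Apply Lemma \ref{gauge}(1) with $\phi=\gamma$. Here $\delta\beta_a=-\hJ_a$ and $\delta\hJ_a=0$, which gives the last assertion. Hence $\theta$ transforms the differential on the left into
\[ d_0^{\m}+\Big(\rho(e^{\ad\gamma}c)+\sum c^i(\beta_{a_i}+\hJ_{a_i})\Big)_{(0)}. \]
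Since $\fa$ is abelian, $d_0^{\m\rtimes\fa}=d_0^\m+(\sum c^i\hJ_{a_i})_{(0)}$. So this is the differential on the right.
\end{proof}

\begin{lem}\label{exchange}
Let $\fu=\m\oplus\fa\oplus\fb$ be triangular, with $\fa,\fb$ abelian and $[\fu,\fu]\subset\m$. Let $\chi\in\fu^*$ be even and vanish on $[\fu,\m]$. If $\chi([\cdot,\cdot])$ pairs $\fa$ and $\fb$ perfectly, then
\[ H(\m\oplus\fa,\chi;V)\cong H(\m\oplus\fb,\chi;V). \]
\end{lem}
\begin{proof}
Induce from $\m\oplus\fa$ to $\fu$. The resulting datum $\rho$ equals $\chi$ on $\m$, and
\[ \rho(a)=\chi(a)+\chi([\gamma,a]),\qquad\rho(b)=\beta_b. \]
By perfectness, these fields freely generate $\D(\fb)$, with the single nontrivial product $\rho(a)(z)\rho(b)(w)\sim\chi([a,b])/(z-w)$. This description is symmetric in $\fa$ and $\fb$. So the two induced data are isomorphic, and Lemma \ref{induce} applies.
\end{proof}

\subsection{Moving rows}\label{moving}
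Place the rows in any intervals of columns, split them into two sets spanning $X$ and $X'$, and move those in $X$ one step to the left. Let $\m$ be the part of $\g$ which has positive degree both before and after the move. In the original grading, put
\[ \fa=\Hom(X',X)_0,\qquad\fb=\Hom(X,X')_1. \]
The positive part is $\m\oplus\fb$ before the move and $\m\oplus\fa$ after it. For the average of the two gradings, $\fa\oplus\fb$ is the part of degree $1/2$ and $\m$ is the part of degree at least $1$. Thus all hypotheses of Lemma \ref{exchange} hold for $\chi=\str(f\,\cdot)$, except possibly perfectness.

The kernels of the pairing are the centralizers $\fa^f$ and $\fb^f$ of $f$. We have $\fb^f=0$ if the original arrangement is a pyramid, and $\fa^f=0$ if the new one is.

\begin{cor}\label{indep}
The cohomology $H(\m_f,\chi;V)$ is independent of the pyramid, and it agrees with the reduction of \cite{KRW} for the Dynkin grading.
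\end{cor}
\begin{proof}
Unless a pyramid is left-aligned, moving the rows which start furthest to the right one step to the left gives another pyramid. Repetition left-aligns it, and Lemma \ref{exchange} applies at each step.

The Dynkin grading is the average for two pyramids which differ by moving the rows of odd length. The complex of \cite{KRW}, with its neutral fields, is the induced complex in the proof of Lemma \ref{exchange}.
\end{proof}

\subsection{Inverse reduction}

\begin{proof}[Proof of Theorem \ref{D}]
Choose the pyramid in which rows of length at most $t$ start in column $1$, and longer rows start in column $0$. Label the row losing a box by $0$, the row gaining it by $1$, and the remaining rows with length in $[\ell,t]$ by $2,\dots,k$, where $k=k_0+k_1$. Let $e_{j,i}$ be the box of row $j$ in column $i$. Use Section \ref{moving} with $X$ equal to row $0$.

A degree zero map from another row to row $0$ which commutes with $f$ is determined by the image of the first box. A nonzero one exists exactly when that row starts in column $1$ and has length at least $\ell$. So $\fa^f$ has the basis
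\[ A_j:e_{j,i}\mapsto e_{0,i}\quad(i\le\ell),\qquad j=1,\dots,k. \]
For $j\ge2$, let $B_j$ send $e_{1,i}$ to $e_{j,i}$ whenever the latter exists. These maps have degree zero and commute with $f$ and with each other. Moreover $[A_j,B_{j'}]=\delta_{jj'}A_1$. All are triangular together with $\m_f$: in each column put row $0$ first and row $1$ last.

\emph{Step 1: localization.} Write $p_j=\beta_{A_j}$, and let $c^j$ be the ghost dual to $A_j$. Since $\fa^f$ fixes $\chi$, Lemma \ref{induce} identifies $H(\m_f,\chi;V)$ with the cohomology of
\[ C=V\otimes\Lambda(\m_f\oplus\fa^f)\otimes\D(\fa^f),\qquad d=d_0+\Big(\chi(c)+\sum_jp_jc^j\Big)_{(0)}. \]
The class $E=[\hJ_{A_1}]$ corresponds to $-[p_1]$, because $p_1+\hJ_{A_1}$ is exact. The field $p_1$ is even and closed. Inverting $p_{1,(-1)}$ gives a complex $C_{\rm loc}$, in which $\D(\fa^f)$ is replaced by
\[ \D_{\rm loc}=\Pi_0\otimes\D(\C^{k_0-1|k_1}). \]
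Localization is exact, so $H(C_{\rm loc})=H(\m_f,\chi;V)[E_{(-1)}^{-1}]$.

\emph{Step 2: removing the $p_j$ from the differential.} Apply Lemma \ref{gauge}(1) with $\phi=\sum_{j\ge2}p_1^{-1}p_j\otimes B_j$. This fixes $\chi(c)$, all $p_j$, and $c^j$ for $j\ge2$. It sends
\[ c^1\mapsto c^1-\sum_{j\ge2}p_1^{-1}p_jc^j,\qquad\text{and hence}\qquad\sum_jp_jc^j\mapsto p_1c^1. \]
Next apply Lemma \ref{gauge}(2) with $p=p_1$ and with $h$ equal to minus the projection onto row $0$. Since $h$ commutes with $f$, this fixes $\chi(c)$, and it sends $p_1c^1$ to $c^1$.

Let $f'=f\pm E'$, where $E'$ is the matrix unit sending $e_{0,1}$ to $e_{1,1}$. Choose the sign so that $\chi'=\str(f'\,\cdot)$ satisfies $\chi'(A_1)=1$. Then $\chi(c)+c^1=\chi'(c)$, and we have shown that
\[ C_{\rm loc}\cong C(\m_f\oplus\fa^f,\chi';V)\otimes\D_{\rm loc}, \]
with zero differential on the last factor.

\emph{Step 3: exchange.} Write $\fa=\fa^f\oplus\fa'$. The functionals $\chi'$ and $\chi$ agree on $\m$, which contains all brackets. So Lemma \ref{exchange} applies to the triple $(\m\oplus\fa^f,\fa',\fb)$ and gives
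\[ H(\m_f\oplus\fa^f,\chi';V)\cong H(\m\oplus\fa,\chi';V). \]
In the grading with row $0$ moved, $f'$ has degree $-1$. The iterates of $f'$ on $e_{0,1}$ fill columns $0,\dots,t$, and the boxes $e_{0,2},\dots,e_{0,\ell}$ form a Jordan chain in columns $1,\dots,\ell-1$. With the other rows, these chains form a homogeneous basis arranged in a pyramid of shape $(\mu',\nu')$. Hence $\m\oplus\fa=\m_{f'}$, and
\begin{equation}\label{loc}
H(\m_f,\chi;V)[E_{(-1)}^{-1}]\cong H(\m_{f'},\chi';V)\otimes\D_{\rm loc}
\end{equation}
for every integrable $V$.

Now take $V=V^\kappa(\g)$. By (W1), $E$ is a nonzero even current in a universal affine vertex algebra containing $W^\kappa_{\mu,\nu}$. The PBW theorem shows that $E_{(-1)}$ is injective. So the localization map, which is a homomorphism of vertex algebras, is an embedding. Finally, the dominance order is generated by moves of the kind considered.
\end{proof}

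\section{The corrected $W$-superalgebra conjecture}\label{super}

\subsection{Leading terms of cocycles}
We return to the field $K$ and take the level $\kappa_x$ with $x\in\Psi+\Z$. Order the basis, and let $\n$ be the strictly upper triangular subalgebra, with simple roots $\alpha_i$. Let $V_\lambda$ be the Weyl module with top space $L_\lambda$, where either $\lambda=0$, or $N=0$ and $\lambda$ is dominant integral.

The fields $h_i=\hJ_{E_{ii}}$ are orthogonal, of norm $x$ or $-x$ according to the parity of the $i$th basis vector. We write $\pi_\lambda$ for their Fock module of weight $\lambda$, and put $\lambda^{(i)}=\lambda-(\lambda_i-\lambda_{i+1}+1)\alpha_i$.

For any datum $(\n,\rho)$, the PBW argument of \cite[Section 4]{KW} gives a decomposition of complexes
\[ C(\n,\rho;V_\lambda)=C_+\otimes C_-. \]
Here $C_+$ is generated by the antighosts and their differentials, and has cohomology $K$. The complex $C_-$ is obtained from $L_\lambda\otimes\A$ by freely applying the creation modes of the ghosts $c^\alpha$ and of the currents $\hJ_a$ with $a$ lower triangular, the diagonal included. It lies in degrees $\ge0$.

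Grade $C_-$ by Cartan weights, with $\A$ in weight zero. Its top weight space is $\pi_\lambda\otimes\A$. We have $d=d_0+\sum_\alpha d_\alpha$, where $d_\alpha=(\rho(E_\alpha)c^\alpha)_{(0)}$ lowers the weight by $\alpha$.

\begin{lem}\label{kostant}
For $\A=K$, we have $H^0(C_-,d_0)=\pi_\lambda$. The only weights of $H^1(C_-,d_0)$ are among the $\lambda^{(i)}$, and each weight space has graded dimension at most that of a Fock module.
\end{lem}
\begin{proof}
The pieces of fixed Cartan weight and conformal weight are finite-dimensional. Replace $\hJ_a$ by $\hJ_a/x$ and let $x\to\infty$. This can only increase the cohomology.

In the limit, $C_-$ is a free supercommutative algebra tensored with $L_\lambda$. The linear part of $d_0$ pairs $\partial^k\hJ_{E_{-\alpha}}$ with $\partial^{k+1}c^\alpha$ and kills the remaining generators. Filter by polynomial degree. The cohomology of the linear part is the polynomial algebra on the $\partial^kh_i$, tensored with the Chevalley--Eilenberg complex of $(\n,L_\lambda)$. The next differential is the Chevalley--Eilenberg differential.

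Now $H^0(\n,L_\lambda)$ is the highest weight line, and $H^1(\n,L_\lambda)$ has the weights $\lambda^{(i)}$, each once. This is Kostant's theorem when $N=0$, and for $\lambda=0$ it follows from $H^1=(\n/[\n,\n])^*$. Finally, $\pi_\lambda$ consists of cocycles.
\end{proof}

A cochain $v=\sum v_{\lambda'}$ of degree zero is closed if and only if
\begin{equation}\label{rec}
d_0v_{\lambda'}=-\sum_\alpha d_\alpha v_{\lambda'+\alpha}\qquad\text{for all weights }\lambda'.
\end{equation}
Given $v_\lambda\in\pi_\lambda\otimes\A$, solve these equations by induction on the height of $\lambda-\lambda'$. At each step the right side is $d_0$-closed, because $d^2=0$. By Lemma \ref{kostant}, there is at most one solution $v_{\lambda'}$, and it exists automatically unless $\lambda'=\lambda^{(i)}$ for some $i$.

Let $\Sigma_i(v_\lambda)$ be the class in $H^1(d_0)$ of the right side at $\lambda^{(i)}$. It is computed using only the weights $\lambda-k\alpha_i$ and the operators $d_0$ and $d_{\alpha_i}$. It is natural in $\A$, and enlarging $\A$ does not change whether it vanishes.

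Call $\rho$ \emph{graded} if $\A$ has a conformal grading by nonnegative integers such that $\rho(E_{ij})$ has conformal weight $1-\col(j)+\col(i)$, for some nondecreasing function $\col$ on the basis.

\begin{prop}\label{leading}
If $\rho$ is graded, then $v\mapsto v_\lambda$ identifies $H^0(\n,\rho;V_\lambda)$ with $\bigcap_i\ker\Sigma_i$. Moreover:
\begin{enumerate}
\item If $\lambda=0$, then $\Sigma_i=\pm\int\rho(E_{i,i+1})(z)\,e^{-\alpha_i/x}(z)\,dz$. Here $\alpha_i$ is identified with a diagonal current by means of $\str$.
\item Let $N=0$. If $\rho(E_{i,i+1})=\pm e^\omega$ under an embedding $\A\subset\Pi_0^{\otimes b}$, then $\ker\Sigma_i$ is the kernel of $Q_{h_i-h_{i+1}-x\omega}$ on $\pi_\lambda\otimes\A$.
\end{enumerate}
\end{prop}
\begin{proof}
For the first assertion it remains to show that the solution of \eqref{rec} is a finite sum. Twist the conformal grading by $\col$ so that $d$ preserves it. Every generator $\hJ_a$ of $C_-$ then has conformal weight at least $1$. A fixed conformal weight bounds the number of such generators, and so allows only finitely many $\lambda'$ in degree zero.

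(1) Here $\Sigma_i(v)$ is, up to sign, the class of $(\rho(E_{i,i+1})c^{\alpha_i})_{(0)}v$. The class of $c^{\alpha_i}$ is a Heisenberg highest weight vector of weight $-\alpha_i$. It is nonzero, since every degree zero cochain of this weight has larger conformal weight. By Lemma \ref{kostant} it generates its weight space, which is therefore a Fock module. The translation operator on a Fock module is determined by its commutators with the Heisenberg modes. So skew-symmetry identifies the field of $[c^{\alpha_i}]$ with $e^{-\alpha_i/x}(z)$.

(2) We may take $\A=\Pi_0^{\otimes b}$. The sign is removed by a constant diagonal matrix. Suppose first that $\omega=0$. In the weights $\lambda-k\alpha_i$, the complex involves only the $h_j$, the current $\hJ_{E_{i+1,i}}$, the ghost $c^{\alpha_i}$, and the $\alpha_i$-string through the highest weight vector. Their brackets and differentials are those for the Levi subalgebra with root $\alpha_i$, at the same shifted level $x$. So $\ker\Sigma_i$ is the Miura image of an $\mathfrak{sl}_2$ reduction, and Proposition \ref{vir}(3) applies.

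For general $\omega$, apply Lemma \ref{gauge}(2) with $h=E_{ii}$ and $p=e^\omega$. This automorphism preserves $C_-$, the weights and $d_0$. It sends $c^{\alpha_i}$ to $e^\omega c^{\alpha_i}$, and $h_i-h_{i+1}$ to $h_i-h_{i+1}-x\omega$. It therefore carries the case $\omega=0$ to the general case.
\end{proof}

\subsection{The corrected screening operators}\label{corrected}
Assume $\ell_1\ge\dots\ge\ell_r$, and choose a pyramid whose row $y$ has length $\ell_y$. Number its boxes column by column from left to right, and within a column by increasing row number. To a box in row $y$, with $\sigma=\sigma_y$, assign a \emph{chain} of sheets. It has one sheet on each surface of sign $\sigma$ containing one of $C_0,\dots,C_{y-1}$, in that order. This uses every sheet exactly once.

Fix a box. For $k\le y$, put $o_k=0$ if $\sigma_k=\sigma$, and $o_k=1$ otherwise. For $1\le k<y$, let $v_k\in L$ be the basis vector of $C_k$ in the chain. If $k<y$ and $o_k=0$, two sheets of the chain meet along $Z_k$, and we let $\eta_k$ be their screening vector. Let $\xi=\xi_s^1(C_0)$ for the first sheet $s$.

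The normal weight of $C_k$ in the chain is $\sigma\e_1+o_k\tau_k$ at the point $k$, and $\sigma\e_1-o_{k+1}\tau_k$ at the point $k+1$. By \eqref{gram}, the only nonzero pairings are
\begin{gather*}
(v_k,v_k)=o_k+o_{k+1},\qquad(v_{k-1},v_k)=-o_k,\qquad(\eta_k,\eta_k)=(\eta_k,v_k)=-(\eta_k,v_{k-1})=1,\\
(\xi,\xi)=\sigma/\Psi+o_1,\qquad(\xi,v_1)=-o_1,\qquad(\xi,\eta_1)=-1.
\end{gather*}
Put $\omega_k=v_k+\dots+v_{y-1}$, with $\omega_y=0$, and put $\zeta=\xi+\omega_1$. Then
\[ (\omega_k,\omega_{k'})=o_k\delta_{kk'},\qquad(\eta_k,\omega_{k'})=\delta_{kk'},\qquad(\zeta,\zeta)=\sigma/\Psi, \]
and $\zeta$ is orthogonal to all $\omega_k$ and $\eta_k$.

The factor of $\Pi(Y,S)$ belonging to the chain is therefore a tensor product. It consists of the Heisenberg algebra on $\zeta$ and, for each $k<y$, a copy of $\Pi_0$ if $o_k=0$ or a pair of free fermions if $o_k=1$. By \eqref{fms}, the kernel of the $Q_{\eta_k}$ is generated by $\zeta$ and free field pairs $\beta_k=e^{\omega_k}$, $\gamma_k$ of parity $o_k$.

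Write $\zeta^i,\beta^i_k,\gamma^i_k$ for the fields of box $i$. Let $i_k$ be the box of row $k$ in the column of $i$, and put $g=1+\sum_{i,k}\gamma^i_kE_{i_k,i}$. For $i<M+N$ in row $y$, define
\begin{equation}\label{newQ}
\tilde Q_i=\int P_i(z)\,e^{\zeta^i-\zeta^{i+1}}(z)\,dz,\qquad
P_i=\begin{cases}\beta^{i+1}_y+\sum_{k<y}\gamma^i_k\beta^{i+1}_k&\text{if }\col(i+1)=\col(i),\\ \chi(gE_{i,i+1}g^{-1})&\text{otherwise.}\end{cases}
\end{equation}
These operators are defined on all of $\Pi(Y,S)$, since the $\zeta^i$ are orthogonal to $L$.

\begin{proof}[Proof of Theorem \ref{C}]
Let $\fa_i$ be spanned by the $E_{i_k,i}$ for the rows $k$ preceding that of $i$. It is abelian, and $\n=\m_f\oplus\bigoplus_i\fa_i$. Adjoin the $\fa_i$ to $\m_f$ in decreasing order of $i$. Each intermediate subalgebra is an ideal of $\n$. So Lemma \ref{induce} gives
\[ W\cong H^0(\n,\rho;V^\kappa(\g)),\qquad\A=\bigotimes_i\D(\fa_i). \]
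The product of the matrices $1+\sum_k\gamma_k^iE_{i_k,i}$, in decreasing order of $i$, is $g$. Hence
\[ \rho(a)=\chi(gag^{-1})\quad(a\in\m_f),\qquad\rho(E_{i_k,i})=\beta^i_k+\sum_{k'<k}\gamma^{i_k}_{k'}\beta^i_{k'}. \]
In particular $\rho(E_{i,i+1})=P_i$. The datum is graded, with the $\beta$'s of weight one and the $\gamma$'s of weight zero.

Identify $\zeta^i$ with $-\sigma h_i/\Psi$, where $\sigma$ is the sign of box $i$. Then $\pi_0\otimes\A$ is the kernel in $\Pi(Y,S)$ of all the $Q_{\eta_k}$, and $-\alpha_i/\Psi=\zeta^i-\zeta^{i+1}$. Proposition \ref{leading}(1) identifies $W$ with the kernel of the $\tilde Q_i$ in this algebra. The identification is multiplicative, being the projection to the top weight.
\end{proof}

\begin{rmk}
Omitting $\tilde Q_i$ for the last box $i$ of a column leaves two sets of operators acting on separate tensor factors. So $W$ embeds in the tensor product of the $W$-superalgebras of the two resulting pyramids. This is the factorization map anticipated in \cite{Bu}. For $n=0$ it is the parabolic induction of \cite{G2}.
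\end{rmk}

\begin{proof}[Proof of sufficiency in Theorem \ref{A}]
Either $r=1$, or $r=2$ and $\ell_2=1$. Take the right-aligned pyramid. Listing the chains in order gives the standard ordering of the sheets. For boxes in the first row, $\zeta^i=\xi^i$. We have $P_i=\pm1$ for $i<\ell_1$, and $P_{\ell_1}=e^{\omega_1}$ if $r=2$, where $\omega_1$ belongs to the last box.

In every case $\tilde Q_i=\pm Q_{\xi^i-\xi^{i+1}}$, which is the operator of Definition \ref{def} for the curve $C_0$. The operator $Q_{\eta_1}$, when present, also occurs in that definition. The remaining operators there join two sheets of $D_0$ along $Z_1$, and are redundant by Proposition \ref{vir}(2). So Theorem \ref{C} gives \eqref{conj}.
\end{proof}

\section{The algebra $\V(Y,S)$ as a degeneration}\label{degen}

Say that a vertex algebra $X$ \emph{degenerates} to $X'$ if it has a decomposition $X=\bigoplus_{\mathbf d\in\Z^k}X_{\mathbf d}$ such that the partial sums in lexicographic order form a vertex algebra filtration with associated graded algebra $X'$.

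Let $A$ be an integrable vertex algebra for $\gl_a$ at level $\kappa_x$, with $x\in\Psi+\Z$. At such a level, every integrable module is a direct sum of the simple modules $V_\lambda$ \cite{KL}. Write $A=\bigoplus_\lambda A^\lambda\otimes V_\lambda$. By Lemma \ref{kostant},
\[ B(A):=H^0(\n,0;A)=\bigoplus_\lambda A^\lambda\otimes\pi_\lambda. \]

Semisimplicity has a second consequence. Let $C$ be an integrable dg vertex algebra, with closed currents, whose cohomology lies in degree zero. The maps $H^0(C)\leftarrow\tau_{\le0}C\to C$ are then homotopy equivalences of modules, and BRST reduction preserves homotopy equivalences. Hence
\begin{equation}\label{split}
H(\m,\chi;C)\cong H(\m,\chi;H^0(C))\qquad\text{as vertex algebras.}
\end{equation}

\subsection{Removing one row}
Write $a=t+b$ with $t\ge1$. Let $\m_{\rm hook}$ be spanned by the $E_{ij}$ with $i<j$ and $i<t$. Let $\chi$ equal $1$ on the $E_{i,i+1}$ with $i<t$, and $0$ on the other matrix units. This is the datum of the right-aligned pyramid of shape $(t,1^b)$. Put
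\[ A'=H^0(\m_{\rm hook},\chi;A). \]
The currents $\hJ$ of $\gl_b$, acting on the last $b$ indices, make $A'$ integrable. The ghosts add $t-1$ times the trace form, so its level is $\kappa_{x-1}$.

Write $H_\mu$ for reduction by a nilpotent of type $\mu$. The next lemma is the generic level case of \cite[Conjecture A]{CFLN}. For Whittaker models see \cite{GGS}.

\begin{lem}\label{stages}
If $\mu_1=t$ and $\bar\mu=(\mu_2,\dots,\mu_m)$, then $H_\mu(A)\cong H_{\bar\mu}(A')$.
\end{lem}
\begin{proof}
Take the right-aligned pyramid, with the boxes $1,\dots,t$ of its first row in columns $1,\dots,t$. Move this row $s$ steps to the left. Let $\m_s$ be the positive part for the resulting grading, intersected with the subalgebra of matrices whose $t$th matrix row is zero. Then $\m_0=\m_f$, while $\m_{t-1}$ is the semidirect product of $\m_{\rm hook}$ with the subalgebra for $\bar\mu$.

Passing from $\m_s$ to $\m_{s+1}$ is the move of Section \ref{moving}, intersected with the same subalgebra. The spaces exchanged have bases $E_{i,j}$ and $E_{j,i+1}$, where $j$ runs over the boxes outside the first row such that $i=\col(j)+s<t$. The pairing is $1$ on vectors with the same $j$. Its only other nonzero entries relate horizontally adjacent boxes, and they all lie on one side of the diagonal. So the pairing is perfect, and Lemma \ref{exchange} applies.

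The complex for $\m_{t-1}$ is the $\bar\mu$-reduction of the complex $C(\m_{\rm hook},\chi;A)$. Now use (W1) and \eqref{split}.
\end{proof}

In $B(A)\otimes\Pi_0^{\otimes b}$, let $\omega_j,\eta_j$ belong to the $j$th factor $\Pi_0$. Define
\begin{gather*}
u_i=h_i\quad(i\le t),\qquad u_{t+j}=h_{t+j}+x\omega_j,\\
w_j=u_{t+j}-\eta_j,\qquad h'_j=h_{t+j}+\omega_j-\eta_j\qquad(1\le j\le b).
\end{gather*}
These form an orthogonal basis of the Heisenberg fields. The $u_i$, $w_j$ and $h'_j$ have norms $x$, $1-x$ and $x-1$, respectively. Consider the list
\begin{equation}\label{list}
u_1,\dots,u_t,\ u_{t+1},w_1,\ u_{t+2},w_2,\ \dots,\ u_a,w_b.
\end{equation}
Let $\mathcal N_\lambda\subset\pi_\lambda\otimes\Pi_0^{\otimes b}$ be the common kernel of the $Q_{u-u'}$, where $u,u'$ are successive entries of \eqref{list}.

\begin{prop}\label{step}
There is a linear isomorphism
\[ B(A')\cong\bigoplus_\lambda A^\lambda\otimes\mathcal N_\lambda, \]
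under which the Heisenberg fields of $B(A')$ act as the $h'_j$. Graded by $\operatorname{ht}\lambda=-\sum i\lambda_i$, it degenerates $B(A')$ to the subalgebra $\bigoplus_\lambda A^\lambda\otimes\mathcal N_\lambda$ of $B(A)\otimes\Pi_0^{\otimes b}$.
\end{prop}
\begin{proof}
\emph{Step 1: a datum for $\n$.} Let $\fa$ be spanned by the $E_{t,t+j}$, and write $\beta_j,\gamma^j$ for the generators of $\A=\D(\fa)$. By Lemma \ref{induce}, the complex $C'=C(\m_{\rm hook}\rtimes\fa,\Ind\chi;A)$ has cohomology $A'$.

Let $\gl_b$ act on $C'$ diagonally, with $E_{t+j,t+j'}$ acting on $\A$ by $\no{\gamma^j\beta_{j'}}$. The field $\sum\gamma^j\hJ_{E_{t,t+j}}$ is invariant and primary, so the gauge transformation fixes these currents. Their part in the Koszul complex is exact. Hence they induce the given action on $A'$.

By \eqref{split}, $B(A')=H^0(\n_b,0;C')$, where $\n_b=\n\cap\gl_b$. Since $\n=(\m_{\rm hook}\rtimes\fa)\rtimes\n_b$, this equals $H^0(\n,\rho;A)$ for a datum with
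\[ \rho(E_{i,i+1})=1\quad(i<t),\qquad\rho(E_{t,t+1})=\beta_1,\qquad\rho(E_{t+j,t+j+1})=\gamma^j\beta_{j+1}. \]
It is graded for $\col(i)=\min(i,t)$. The Heisenberg fields of $B(A')$ are $h_{t+j}+\no{\gamma^j\beta_j}$, which equal $h'_j$ by \eqref{fms}.

\emph{Step 2: the kernels.} By \eqref{fms}, $\pi_\lambda\otimes\A$ is the kernel of the operators $Q_{\eta_j}=Q_{u_{t+j}-w_j}$. For $i\le t$, Proposition \ref{leading}(2) gives $\ker\Sigma_i=\ker Q_{u_i-u_{i+1}}$.

For $i=t+j$, compose the bosonization with the reflection $R$ of Lemma \ref{reflect} for $\alpha=\eta_j$. This acts only on the $j$th factor, and $R\gamma^j=\pm e^{-\omega_j}$. In the new embedding $\rho(E_{i,i+1})=\pm e^{\omega_{j+1}-\omega_j}$. So Proposition \ref{leading}(2) says that $\Sigma_iv=0$ if and only if $Q_{u_i-u_{i+1}}Rv=0$. Since $(\eta_j,w_j-u_{i+1})=x-1\notin\Z$, Lemma \ref{reflect}(2) turns this into $Q_{w_j-u_{i+1}}v=0$.

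Thus $\bigcap_i\ker\Sigma_i=\mathcal N_\lambda$. Proposition \ref{leading} gives the linear isomorphism, which commutes with the $h'_j$ because they have Cartan weight zero.

\emph{Step 3: products.} Filter $C(\n,\rho;A)$ by the height of Cartan weights. This is a filtration of dg vertex algebras, with associated graded differential $d_0$. An element of $A^\lambda\otimes\mathcal N_\lambda$ is represented by a cocycle whose top component has weight $\lambda$ and represents that element in $H^0(d_0)=B(A)\otimes\A$.

Since $H^{-1}(d_0)=0$, a cocycle whose top component is not $d_0$-exact is not cohomologous to one of smaller height. Indeed, in any such relation the height of the cochain of degree $-1$ can be lowered step by step to that of the cocycle, and this would make the top component exact. So the induced filtration on $B(A')$ is the one by $\operatorname{ht}\lambda$. Top components multiply in $B(A)\otimes\A$, as required.
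\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{B}]
Put $M_y=\mu_{y+1}+\dots+\mu_m$ and $A_0=V^\kappa(\gl_M)$. Define $A_y=A_{y-1}'$ using $t=\mu_y$, $b=M_y$ and $x=\Psi-y+1$. By Lemma \ref{stages}, $B(A_m)=A_m\cong W^\kappa_\mu$. Also $B(A_0)=\pi_0$.

We claim that $B(A_y)$ degenerates to the subalgebra
\[ \V_y\subset\pi_0\otimes\Pi_0^{\otimes(M_1+\dots+M_y)} \]
cut out by the lists \eqref{list} of stages $1,\dots,y$, through a decomposition preserved by its Heisenberg fields. Assume this for $y-1$. That decomposition is then induced by decompositions of the multiplicity spaces $A^\lambda_{y-1}$. So $\bigoplus_\lambda A_{y-1}^\lambda\otimes\mathcal N_\lambda$ is homogeneous for it, and degenerates to the kernel of the operators of stage $y$ in $\V_{y-1}\otimes\Pi_0^{\otimes M_y}$. This kernel is $\V_y$. Now apply Proposition \ref{step}, taking $\operatorname{ht}\lambda$ as the first lexicographic coordinate. This proves the claim.

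It remains to identify $\V_m$. Mark the vectors of stage $y$ with a superscript. The $h_j$ of stage $y+1$ are the $h'_j$ of stage $y$, so the $u_i^y$ and $w_j^y$ together form an orthogonal basis. Assign $u_i^y$ to the $i$th sheet of $D_{y-1}$ at the point $y$, and $w_j^y$ to the $j$th sheet of $D_y$ there. Their norms agree with Section \ref{chains}.

The lattice is generated by the isotropic, mutually orthogonal vectors $\omega_j^y$. These satisfy \eqref{lattice}, because $w_j^y$ and $u_j^{y+1}$ both differ from $(h'_j)^y$ by a scalar multiple of an $\omega$, and similarly $u^1_i$ from $h_i$. The integer $(\omega^y_j,w^{y'}_{j'})$ is zero for $y'<y$, and equals $-\delta_{jj'}$ for $y'=y$. So the $\omega_j^y$ form a basis of $L$, and the ambient algebra is $\Pi(Y_{m,0},S_\mu)$.

Each list \eqref{list} is a shuffle as in Section \ref{chains}. Hence $\V_m=\V^{\rm sh}$, and Lemma \ref{shuffle} finishes the proof.
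\end{proof}

\section{Examples and applications}\label{examples}

\begin{eg}
Let $\mu=(1,1,1)$, so that $W=V^\kappa(\gl_3)$. The operators \eqref{newQ} have $P_1=\beta^2_1$ and $P_2=\beta^3_2+\gamma^2_1\beta^3_1$. The two terms of $P_2$ have different degrees in the rank three lattice $L$, so the corrected kernel is not forced to be $L$-graded.

In Theorem \ref{B}, the currents $E_{21}$ and $E_{12}$ lie in Weyl modules for $\gl_2$ of highest weights $(1,0)$ and $(0,-1)$. Their bracket lies in the summand of highest weight $(0,0)$, whose height is smaller than that of $(1,-1)$. This bracket therefore vanishes in $\V(Y_{3,0},S_\mu)$.
\end{eg}

The corner algebra of \cite{GR} with labels $0,b,a$, for $a>b$, is the commutant of the affine $\gl_b$ in the hook-type $W$-algebra of $\gl_a$.

\begin{cor}\label{corner}
Let $a>b\ge0$. Take $a$ Heisenberg fields of norm $\Psi$ and $b$ of norm $1-\Psi$, mutually orthogonal and listed in any order. The common kernel of the $a+b-1$ operators $Q_{u-u'}$, for successive entries $u,u'$, is isomorphic to the commutant of the affine $\gl_b$ in $W^\kappa_{(a-b,1^b)}$.
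\end{cor}
\begin{proof}
Apply Proposition \ref{step} to $A=V^\kappa(\gl_a)$. Only $\lambda=0$ occurs, so $B(A')\cong\mathcal N_0$ as vertex algebras. Take the commutant of the $h'_j$ on both sides. On the left it is the multiplicity space of the vacuum module in $A'$, which is the required commutant. On the right it is the kernel of the operators of \eqref{list} in the Heisenberg algebra generated by the $u_i$ and $w_j$. Lemma \ref{reflect} changes the order.
\end{proof}

\end{document}
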